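\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{Isospectral domains for the Neumann--Poincar\'e operator in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the spectrum of the Neumann--Poincar\'e operator determines neither the shape nor the topology of a three-dimensional domain with $C^1$ boundary. Any finitely many smooth bounded domains with connected boundaries can be modified, each inside an arbitrarily small ball, so that their Neumann--Poincar\'e operators become unitarily equivalent. The new boundaries are $C^1$ and are smooth except at one point, and the operators are compact. The modifications are small copies of perturbed half-spaces, which supply the missing eigenvalues one at a time. We also prove that the eigenvalues other than $0$ and $1/2$ of a generic smooth domain are simple and algebraically independent. In particular, the $1/2$-conjecture on sums of eigenvalues is false.
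\end{abstract}

\noindent{\footnotesize {\bf AMS subject classifications}. 35P05 (primary), 31B10, 58J53 (secondary)}

\noindent{\footnotesize {\bf Key words}. Neumann--Poincar\'e operator, inverse spectral problem, isospectral domains, thin domains, generic simplicity}

\section{Introduction}

Let $\Om\subset\R^3$ be a bounded Lipschitz domain with connected boundary and outward unit normal $\nu$. Its Neumann--Poincar\'e (NP) operator is
\begin{equation}
\Kc_{\p\Om}[\varphi](x)=\frac1{4\pi}\,\mathrm{p.v.}\!\int_{\p\Om}\frac{\langle y-x,\nu(y)\rangle}{|x-y|^3}\varphi(y)\,dS(y),\quad x\in\p\Om .
\end{equation}
It is self-adjoint on $H^{1/2}(\p\Om)$ when this space is normed by the energy of the harmonic extension to $\R^3$ \cite{KPS,PP}, and we always use this norm. The spectrum lies in $(-1/2,1/2]$, and $1/2$ is a simple eigenvalue. On a $C^1$ boundary the operator is compact \cite{FJR}. The eigenvalues do not change under similarity transformations, and they determine the permittivities at which a small particle of shape $\Om$ has a plasmon resonance.

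The inverse spectral problem asks whether these numbers determine $\Om$. They certainly carry geometric information. On a $C^{2,\alpha}$ surface, Miyanishi's Weyl law \cite{Mi} recovers from them the quantity $3W-2\pi\chi$, where $W$ is the Willmore energy and $\chi$ is the Euler characteristic. Colbrook and Sadeghi \cite{CS} proved that the largest eigenvalue below $1/2$ is at least $1/6$, with equality only for balls. In the plane the problem was recently answered in the negative by Ammari and Colbrook \cite{AC}, who found two analytic, strictly convex, isospectral domains which are not M\"obius equivalent. The planar theory rests on conformal mappings, which are not available in space. As far as we know, no isospectral pair of non-similar domains with connected boundaries and compact NP operators has been found in three dimensions.

In this paper we construct such pairs, and we show that their shapes can be chosen at will outside a small ball. Throughout, smooth means $C^\infty$.

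\begin{theorem}\label{thm:iso}
Let $\Om_1,\dots,\Om_n\subset\R^3$ be bounded domains with smooth connected boundaries, and let $O_i$ be an open set meeting $\p\Om_i$. Let $\Lambda_*\subset(-1/2,1/2)\setminus\{0\}$ be a set, possibly empty, with no accumulation point in $\R$ other than $0$. There are $C^1$ diffeomorphisms $\Phi_i$ of $\R^3$, equal to the identity outside $O_i$ and smooth except at one point, such that the NP operators of
$$
\Phi_1(\Om_1),\ \dots,\ \Phi_n(\Om_n)
$$
are compact, injective and unitarily equivalent. Their common eigenvalues are simple and include all elements of $\Lambda_*$.
\end{theorem}

For instance, a ball, a long ellipsoid and a solid torus become isospectral after arbitrarily localized changes. So the NP spectrum of a $C^1$ surface does not even determine its genus.

The proof requires that finitely many eigenvalues can be moved independently of each other. This is not obvious, because NP eigenvalues are known to satisfy identities. In the plane they come in pairs $\pm\la$. On spheroids they fall into groups of $2k+1$ eigenvalues, $k=1,2,\dots$, each with sum $1/2$ \cite{Ma}. The $1/2$-conjecture, discussed in \cite{AKMU}, is that such groups exist on general surfaces. It is supported there by a proof that the first variations of these sums vanish at the sphere. Our second result shows that in three dimensions there are no identities of this kind.

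\begin{theorem}\label{thm:gen}
Let $\Om\subset\R^3$ be a bounded domain with smooth connected boundary, and let $O$ be a bounded open set meeting $\p\Om$. Give the $C^\infty$ topology to the set of smooth diffeomorphisms of $\R^3$ which are the identity outside $O$. For all $\Phi$ in a residual subset, the NP eigenvalues of $\Phi(\Om)$ other than $0$ and $1/2$ are simple and algebraically independent over $\mathbb Q$.
\end{theorem}

On these domains no finite family of two or more non-zero eigenvalues has sum $1/2$. They include strictly convex domains arbitrarily close to a ball. By Lemma \ref{lem:inj} below, they also include domains on which $0$ is not an eigenvalue. Hence the $1/2$-conjecture fails for every $k\ge1$.

The other ingredient is a source of new eigenvalues. Here we follow Ando, Kang, Lee and Miyanishi \cite{AKLM}. They showed that the NP operator of a thin flat domain is approximated by a convolution operator on the plane, and that truncated plane waves then produce spectrum near any given point of $[-1/2,1/2]$. We need to produce a given number exactly, and nothing else of that size. A \emph{perturbed half-space} is a set $\psi(\R^3_-)$, where $\R^3_-=\{x_3<0\}$ and $\psi$ is a smooth diffeomorphism equal to the identity outside a compact set. Its NP operator is defined in subsection \ref{sub:var} and is compact.

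\begin{prop}\label{prop:one}
If $0<|\mu|<1/2$, there is a perturbed half-space $\psi(\R^3_-)$ on which $\mu$ is a simple NP eigenvalue and all other NP eigenvalues have smaller modulus. Given $\eta>0$, one can take $\|D\psi-I\|_\infty<\eta$ whenever $|\mu|$ is sufficiently small.
\end{prop}

Proposition \ref{prop:one} is proved by deforming a half-space into one carrying a thin fin. To prove Theorem \ref{thm:iso}, we go through the eigenvalues in order of decreasing modulus. Whenever one of the domains lacks an eigenvalue, we graft a small copy of a perturbed half-space on it and then restore the eigenvalues already matched. The graft creates infinitely many smaller eigenvalues, which are matched later.

Several ideas are borrowed from the spectral theory of the Laplacian. Passing from approximate to exact eigenvalues by a stability argument is due to Colin de Verdi\`ere \cite{CdV}, and Hempel, Seco and Simon \cite{HSS} prescribed Neumann spectra by attaching infinitely many small pieces to a domain. For generic simplicity and rational independence of Laplace eigenvalues see \cite{Uh,PS}. For the NP operator the shape derivative, computed by Grieser \cite{Gr}, is an indefinite form in the Cauchy data, so unique continuation does not apply to it directly. We differentiate it repeatedly along very small corrugations. This is a variant of Henry's method of rapidly oscillating solutions \cite{He}.

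We have no control on the size of the grafts, and so we obtain no H\"older modulus for the normal. Whether non-similar isospectral domains with connected $C^{1,\alpha}$ or smooth boundaries exist in $\R^3$ is not decided here. For smooth domains, stopping the construction after finitely many steps matches all eigenvalues outside any given neighborhood of $0$.

We prove Theorem \ref{thm:gen} in Section \ref{sec:2}, Proposition \ref{prop:one} in Section \ref{sec:3}, and Theorem \ref{thm:iso} in Section \ref{sec:4}.

We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the scale parameter, which is $\rho$ or $R$. The ball of radius $R$ about the origin is $B_R$. The support of a diffeomorphism $\Phi$ means that of $\Phi-\id$.

\section{Proof of Theorem \ref{thm:gen}}\label{sec:2}

We call a domain \emph{admissible} if it is a bounded domain with smooth connected boundary or a perturbed half-space. In both cases the domain and its exterior are connected. We prove a relative version of Theorem \ref{thm:gen} for admissible domains, since it is needed again in the later sections.

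\subsection{The variational form of the NP operator and its shape derivative}\label{sub:var}

Let $\Hc\subset L^6(\R^3)$ be the completion of $C_c^\infty(\R^3)$ for the inner product $(u,v)=\int\nabla u\cdot\nabla v$, and let $\|\cdot\|$ be its norm. Define a self-adjoint operator $T_\Om$ on $\Hc$ by
$$
(T_\Om u,v)=\frac12\int_{\R^3\setminus\Om}\nabla u\cdot\nabla v-\frac12\int_\Om\nabla u\cdot\nabla v .
$$
It equals $1/2$ on the functions vanishing in $\Om$ and $-1/2$ on those vanishing outside $\Om$. The orthogonal complement of these two spaces consists of the functions harmonic off $\p\Om$. For bounded $\Om$, the trace map identifies the restriction of $T_\Om$ to this complement with $\Kc_{\p\Om}$ \cite{KPS,PP}. For a perturbed half-space we take this as the definition of $\Kc_{\p\Om}$. On $\R^3_-$ itself the harmonic extensions are even in $x_3$. So the NP operator vanishes, and $T_{\R^3_-}$ has spectrum $\{0,\pm1/2\}$.

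From now on $0<|\la|<1/2$. We have
\begin{equation}\label{form}
((\la-T_\Om)u,v)=\int\ep\,\nabla u\cdot\nabla v,\qquad
\ep=\begin{cases}\ep_-:=\la+1/2&\text{in }\Om,\\ \ep_+:=\la-1/2&\text{outside }\Om.\end{cases}
\end{equation}

\begin{lemma}\label{lem:loc}
Let $G=\psi(\R^3_-)$ be a perturbed half-space, with $\psi$ supported in $B_R$.
\begin{itemize}
\item[{\rm (i)}] Suppose that the domains $\Om_k$ coincide with $G$ in $B_{2R}$, that $r_k\to0$ weakly in $\Hc$, and that $\|(\la-T_{\Om_k})r_k\|\to0$. Then $\nabla r_k\to0$ in $L^2(B_R)$.
\item[{\rm (ii)}] The essential spectrum of $T_G$ is contained in $\{0,\pm1/2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a bounded smooth domain $\Om$ which coincides with $G$ in $B_{2R}$, and $\chi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. For $v\in\Hc$,
\begin{equation}\label{cut}
\int\ep\nabla(\chi r_k)\cdot\nabla v=\int\ep\nabla r_k\cdot\nabla(\chi v)+\int\ep r_k\nabla\chi\cdot\nabla v-\int\ep v\nabla\chi\cdot\nabla r_k .
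\end{equation}
The right-hand side tends to $0$ uniformly for $\|v\|\le1$, by the hypothesis and the compactness of the restriction $\Hc\to L^2(B_{2R})$. Thus $(\la-T_\Om)(\chi r_k)\to0$. Since $\la-T_\Om$ is Fredholm and $\chi r_k\to0$ weakly, we get $\|\chi r_k\|\to0$. This is (i).

If $\Om_k=G$ for all $k$, then (i) gives $(T_G-T_{\R^3_-})r_k\to0$. As $\la-T_{\R^3_-}$ is invertible, $\|r_k\|\to0$. So (ii) follows from Weyl's criterion.
\end{proof}

Let $\Phi$ be a compactly supported $C^1$ diffeomorphism. Composition with $\Phi$ turns the eigenvalue problem for $\Phi(\Om)$ into
\begin{equation}\label{pull}
\int\ep\,A\nabla u\cdot\nabla v=0\quad(v\in\Hc),\qquad A=(\det D\Phi)(D\Phi)^{-1}(D\Phi)^{-T}.
\end{equation}
We record two consequences.
\begin{itemize}
\item[(P1)] $T_{\Phi(\Om)}$ is unitarily equivalent to a self-adjoint operator on $\Hc$ which depends analytically, in operator norm, on $D\Phi\in L^\infty$. The bounds on its derivatives do not depend on $\Om$. Indeed, this operator is $B^{-1/2}CB^{-1/2}$, where $\la B-C$ represents the form in \eqref{pull}. So the perturbation theory of isolated eigenvalues \cite{Ka} applies.
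\item[(P2)] The Rayleigh quotient of the NP operator is $(E_+-E_-)/(2E_++2E_-)$, where $E_-$ and $E_+$ are the least interior and exterior energies of a function with the given trace. The map $\Phi$ changes $E_\pm$ by bounded factors. By the min-max principle, the NP spectrum of $\Phi(\Om)$, apart from the eigenvalue $1/2$ of a bounded domain, is separated from $\pm1/2$ by a positive distance depending only on $\Om$ and the bi-Lipschitz constant of $\Phi$.
\end{itemize}
By (P2) and Lemma \ref{lem:loc}, the NP operator of every admissible domain is compact. For $s>0$ we define the finite set
$$
\sigma_s(\Om):=\{\la:\ \la\text{ is an NP eigenvalue of }\Om,\ s\le|\la|<1/2\}.
$$

Since $\la-T_{\R^3_-}$ is invertible, flattening the boundary and taking difference quotients give the usual local regularity for the transmission problem. Namely, if $F$ is smooth up to $\p\Om$ from each side, then so is every $H^1_{\rm loc}$ solution of $\dv(\ep\nabla u+F)=0$. The local estimates are uniform when the interface varies in a bounded family of smooth graphs.

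In particular, an eigenfunction $w$ of $T_\Om$ with eigenvalue $\la$, which may be complex-valued, has smooth Cauchy data on $\p\Om$. We write them as
$$
a=\nabla_{\p\Om}w,\qquad b=(1/4-\la^2)^{-1/2}j,\qquad j=\ep_-\p_\nu w|_-=\ep_+\p_\nu w|_+ .
$$
For two eigenfunctions $w,w'$ with the same eigenvalue we define the complex bilinear density
$$
\Dc(w,w'):=a\cdot a'-bb',\qquad \Dc(w):=\Dc(w,w).
$$

Let $\Phi_t$ be a smooth curve of diffeomorphisms with $\Phi_0=\id$ and initial velocity $X\in C_c^\infty(\R^3;\R^3)$. The derivative of $A$ is $A'(X)=(\dv X)I-DX-DX^T$. If $(u_k)$ is a real orthonormal basis of the eigenspace of $\la$, then the derivatives of the eigenvalues issuing from $\la$ are the eigenvalues of the matrix
\begin{equation}\label{had}
-\int\ep\,A'(X)\nabla u_k\cdot\nabla u_l=-\int_{\p\Om}(X\cdot\nu)\,\Dc(u_k,u_l)\,dS
\end{equation}
(see \cite{Gr}). The left-hand side comes from \eqref{pull}. The equality follows by integrating, on both sides of $\p\Om$, the identity
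$$
A'(X)\nabla u\cdot\nabla v=\dv\big((\nabla u\cdot\nabla v)X-(X\cdot\nabla u)\nabla v-(X\cdot\nabla v)\nabla u\big)
$$
for harmonic $u$ and $v$, and using $\ep_--\ep_+=1$ and $\ep_-\ep_+=\la^2-1/4$.

Let $O$ be an open set meeting $\p\Om$. A set $\{\la_1,\dots,\la_N\}$ of eigenvalues other than $0$ and $1/2$ is \emph{free in $O$} if the $\la_k$ are simple and the densities $\Dc(u_k)$ of their real normalized eigenfunctions are linearly independent on $\p\Om\cap O$. By \eqref{had}, independence means that there are fields $X_1,\dots,X_N\in C_c^\infty(O;\R^3)$ such that the corresponding eigenvalues of $(\id+\sum t_kX_k)(\Om)$ have an invertible Jacobian with respect to $t$ at $t=0$. We call the $X_k$ \emph{control fields}. By (P1), they remain control fields after a $C^1$-small deformation of $\Om$.

\begin{prop}\label{prop:free}
Let $\Om$ be admissible, let $\Lambda$ be a possibly empty set of its eigenvalues which is free in $O$, and let $s>0$. There are smooth diffeomorphisms $\Phi$, compactly supported in $O$ and arbitrarily close to the identity in $C^\infty$, such that $\Lambda\cup\sigma_s(\Phi(\Om))$ is a set of eigenvalues of $\Phi(\Om)$ which is free in $O$.
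\end{prop}

\subsection{Small corrugations and the limiting problem}

Fix $p\in\p\Om$ and an orthonormal tangent frame $e_1,e_2$ at $p$. Use the coordinates with origin $p$ and axes $e_1,e_2,e_3=\nu(p)$, and write $x=(x',x_3)$. Let $h\in C_c^\infty(\R^2)$ be real and even, and let $\chi\in C_c^\infty(\R)$ be $1$ near $0$. Writing $h(x')=\int\widehat h(\xi)e^{i\xi\cdot x'}d\xi$, we put
$$
X(x)=h(x')\chi(x_3)e_3,\qquad X^\rho(x)=\rho X(x/\rho),\qquad H=\int_{\R^2}\frac{\xi\otimes\xi}{|\xi|}\,\widehat h(\xi)\,d\xi .
$$
Every real symmetric $2\times2$ matrix occurs as $H$. Indeed, if a symmetric matrix $S$ is orthogonal to all these $H$, then the even function $S\xi\cdot\xi/|\xi|$ vanishes as a tempered distribution, so $S=0$.

For each small $\rho$, consider a smooth curve $\Phi_t$ with $\Phi_0=\id$ and initial velocity $Y^\rho=X^\rho+Z^\rho$. Here $Z^\rho=O(\rho^{3/2})$ in a fixed finite-dimensional subspace of $C_c^\infty(\R^3;\R^3)$. Assume that the eigenvalue $\la$ does not split along these curves. We continue a real orthonormal system of eigenfunctions to solutions of \eqref{pull} by applying the spectral projection and then the Gram--Schmidt process. A linear combination $w$ of them is continued with the same coefficients. Let $(a(t),b(t))\in\C^2\times\C$ be the Cauchy data at $\Phi_t(p)$ of the resulting eigenfunction for $\Phi_t(\Om)$, in the frame obtained by orthonormalizing $D\Phi_t(p)e_1$ and $D\Phi_t(p)e_2$. A dot denotes the derivative at $t=0$.

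\begin{lemma}\label{lem:corr}
We have $|\dot\la|+\|\dot w\|\lesssim\rho^{3/2}$, and as $\rho\to0$,
\begin{equation}\label{corr}
\dot a\to-\frac{1}{2\la}Ha,\qquad \dot b\to\frac{\tr H}{2\la}\,b .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating \eqref{pull} and the Riesz formula for the spectral projection, we see that $\dot\la$ and $\dot w$ are bounded in terms of $\|A'(Y^\rho)\nabla u\|_{L^2}$, where $u$ runs through the orthonormal system. The gradients $\nabla u$ are locally bounded and $\|DY^\rho\|_{L^2}\lesssim\rho^{3/2}$. This gives the first claim. We also have
$$
\dv\big(\ep\nabla\dot w+\ep A'(Y^\rho)\nabla w+\dot\la\nabla w\big)=0 .
$$

The functions $W_\rho(x)=\rho^{-1}\dot w(\rho x)$ are bounded in $\Hc$, and the surfaces $\rho^{-1}\p\Om$ converge locally smoothly to the plane $\{x_3=0\}$. Hence every weak limit $W\in\Hc$ of $W_\rho$ solves the half-space problem
\begin{equation}\label{flat}
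\dv\big(\ep(\nabla W+A'(X)\nabla L)\big)=0,\qquad L=a\cdot x'+jx_3/\ep_\pm\quad(\pm x_3>0),
\end{equation}
where $a$ and $j$ are evaluated at $p$. This problem has a unique solution. By local regularity, the one-sided gradients of $W_\rho$ at the origin converge to those of $W$.

Write $W=X\cdot\nabla L+W_1$. The field
$$
\nabla(X\cdot\nabla L)+A'(X)\nabla L=(\dv X)\nabla L-DX\,\nabla L
$$
is divergence free in each half-space, and its third component on the plane is $-a\cdot\nabla h$. So \eqref{flat} says that $W_1$ is harmonic off the plane, with
$$
W_1|_++hj/\ep_+=W_1|_-+hj/\ep_-,\qquad \ep_+\p_3W_1|_+-\ep_-\p_3W_1|_-=-a\cdot\nabla h .
$$
Since $\ep_++\ep_-=2\la$, the solution is
$$
W_1(x)=\frac1{2\la}\int_{\R^2}\Big(\frac{i\xi\cdot a}{|\xi|}\mp\frac{j}{\ep_\pm}\Big)\widehat h(\xi)e^{i\xi\cdot x'-|\xi||x_3|}\,d\xi,\qquad\pm x_3>0 .
$$
As $\widehat h$ is even and $DX(0)=0$, we obtain at the origin
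$$
\nabla_{x'}W=-\frac{Ha}{2\la},\qquad \ep_-\p_3W|_-=\frac{\tr H}{2\la}\,j .
$$
Finally, $DY^\rho(0)\to0$ and $\dot\la\to0$. Therefore the variations of $D\Phi_t(p)$, of the frame and of the normalizing factor in $b$ contribute $o(1)$ to $(\dot a,\dot b)$. This proves \eqref{corr}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:free}}

Let $\Lambda=\{\la_1,\dots,\la_N\}$ have control fields $X_1,\dots,X_N$. Shrinking $O$, we may assume that it is bounded. It suffices to prove the following claim. If $\mu\notin\Lambda$ is an eigenvalue with $0<|\mu|<1/2$, and $J$ is a small open interval around $\mu$, then after an arbitrarily small deformation in $O$ there is $\la_0\in J$ such that $\Lambda\cup\{\la_0\}$ is a free set of eigenvalues. Indeed, choose $s'\in(0,s)$ such that $\pm s'$ are not eigenvalues. The total multiplicity of $\sigma_{s'}$ is constant under small deformations, so finitely many applications of the claim exhaust $\sigma_{s'}$.

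Suppose that the claim fails for all $\Phi$ in some small open neighborhood of the identity. Let $\Mc$ be the set of those domains $\Phi(\Om)$, with $\Phi$ in this neighborhood, which still have $\la_1,\dots,\la_N$ as eigenvalues. Among all eigenvalues in $J$ of all members of $\Mc$, choose one of least multiplicity $m$. We restrict $\Mc$ to a neighborhood of the corresponding member and shrink $J$. Then every member of $\Mc$ has exactly one eigenvalue $\la_0$ in $J$, and its multiplicity is $m$.

Given $\Om'\in\Mc$ and $X\in C_c^\infty(O;\R^3)$, the implicit function theorem provides a curve
\begin{equation}\label{curve}
\Big(\id+tX+\sum_{k=1}^N\theta_k(t)X_k\Big)(\Om')\in\Mc,\qquad\theta(0)=0 .
\end{equation}
By \eqref{had}, $|\dot\theta|\le C\|DX\|_{L^2}$. Moreover $\dot\theta=0$ if $X\cdot\nu$ is orthogonal to $\Dc(w_1),\dots,\Dc(w_N)$, where $w_k$ is a real normalized eigenfunction of $\Om'$ for $\la_k$.

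If $m=1$, let $w_0$ be a real normalized eigenfunction for $\la_0$. If $m\ge2$, let $w_0=u+iu'$, where $u,u'$ is any real orthonormal pair of such eigenfunctions. In both cases there are $c_1,\dots,c_N\in\C$ such that, with $c_0=1$,
\begin{equation}\label{rel}
\sum_{k=0}^Nc_k\Dc(w_k)=0\quad\text{on }\p\Om'\cap O .
\end{equation}
For $m=1$ this is the failure of freeness. For $m\ge2$, the eigenvalue $\la_0$ does not split along \eqref{curve}. So the matrix \eqref{had} is scalar whenever $X\cdot\nu$ is orthogonal to $\Dc(w_1),\dots,\Dc(w_N)$. Then $X\cdot\nu$ is also orthogonal to $\Dc(w_0)$, and \eqref{rel} follows.

For an integer $n\ge0$ and a quadratic form $q$ on $\C^2\times\C$, let $I(n,q)$ be the statement that the Cauchy data $(a^k,b^k)$ of the $w_k$ satisfy
\begin{equation}\label{Inq}
\sum_{k=0}^Nc_k\la_k^{-n}q(a^k,b^k)=0
\end{equation}
for all $\Om'\in\Mc$, all choices of $w_0$, all points of $\p\Om'\cap O$ and all orthonormal tangent frames. Thus \eqref{rel} is $I(0,a_1^2+a_2^2-b^2)$.

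Assume $I(n,q)$, and differentiate \eqref{Inq} along the curve \eqref{curve} with $X=X^\rho$. Lemma \ref{lem:corr} applies to each $w_k$. The coefficients $c_k$ solve the invertible linear system obtained by integrating \eqref{rel} against $X_1\cdot\nu,\dots,X_N\cdot\nu$. When its entries are written as the volume integrals in \eqref{had}, their derivatives are seen to be bounded by a constant times $\|Y^\rho\|_{H^1}+|\dot\la_0|+\sum_k\|\dot w_k\|$. Hence $\dot c_k=O(\rho^{3/2})$. Letting $\rho\to0$ and using \eqref{corr}, we find that for every real symmetric $H$,
\begin{equation}\label{step}
I(n,q)\ \Longrightarrow\ I(n+1,q_H),\qquad q_H:=-Ha\cdot\p_aq+(\tr H)\,b\,\p_bq .
\end{equation}

We apply \eqref{step} first with $H=\mathrm{diag}(1,-1)$ and get $I(1,a_1^2-a_2^2)$. This step needs two tangent directions and has no analogue in the plane. Repeated use of $H=\mathrm{diag}(1,0)$ then gives $I(n,a_1^2)$ for all $n\ge2$. The numbers $\la_0,\dots,\la_N$ are distinct and non-zero, and the frame is arbitrary. So the Vandermonde determinant shows that $c_ka^k=0$ for every $k$.

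Now \eqref{rel} reduces to $I(0,b^2)$, and \eqref{step} with $H=I$ gives $I(n,b^2)$ for all $n$. Hence $c_kb^k=0$ as well. Taking $k=0$, we see that both one-sided gradients of $w_0$ vanish on $\p\Om'\cap O$. By unique continuation $w_0$ is constant on each side of $\p\Om'$, so $w_0=0$. This contradiction proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:gen}}

The diffeomorphisms under consideration form an open subset of an affine Fr\'echet space, hence a Baire space. Fix a rational $s>0$ and a non-zero polynomial $P$ with rational coefficients. Consider the set of those $\Phi$ for which $\sigma_s(\Phi(\Om))$ is free in $O$ and $P$ does not vanish at any tuple of distinct elements of $\sigma_s(\Phi(\Om))$.

This set is open by (P1). It is also dense: Proposition \ref{prop:free} with $\Lambda=\emptyset$ makes $\sigma_s$ free, and the control fields then move its elements to arbitrary nearby values. The intersection of these sets over all $s$ and $P$ is the required residual set. \qed

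\section{Proof of Proposition \ref{prop:one}}\label{sec:3}

Let $\Xc$ be the space $C_c^\infty(\R^3;\R^3)$ with the norm $\|DX\|_\infty$. The fields $X$ for which $\id+X$ is a diffeomorphism form an open subset of $\Xc$. On this subset let $r(X)$ be the norm of the NP operator of $(\id+X)(\R^3_-)$. By (P1) and (P2), $r$ is continuous and $r<1/2$. Also $r(0)=0$.

\subsection{The NP operator on thin fins and small bumps}

The first lemma is the plane wave construction of \cite{AKLM}, written in variational form.

\begin{lemma}\label{lem:fin}
The supremum of $r$ over the connected component of $0$ in its domain of definition is $1/2$.
\end{lemma}

\begin{proof}
By a compactly supported isotopy we can raise from the half-space a flat fin of thickness $2$ and of arbitrarily large width and height. We obtain a perturbed half-space $G$ which, after a translation, coincides in $B_R$ with the slab $\{|x_1|<1\}$.

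Given $\la\in(0,1/2)$, define $k>0$ by $\la=e^{-2k}/2$, and let
$$
W(x)=\cos(kx_2)\cdot\begin{cases}\cosh(kx_1)/\cosh k,&|x_1|\le1,\\ e^{-k(|x_1|-1)},&|x_1|\ge1.\end{cases}
$$
Since $\ep_-\tanh k=-\ep_+$, this function solves $\dv(\ep\nabla W)=0$ for the slab. Let $\chi_R=\chi(\cdot/R)$, where $\chi\in C_c^\infty(B_1)$ is $1$ on $B_{1/2}$. Then $\|\chi_RW\|\gtrsim R$. On the other hand, the identity \eqref{cut} and the Sobolev inequality give
$$
\|(\la-T_G)(\chi_RW)\|\lesssim\|W\nabla\chi_R\|_{L^2}+\|\nabla W\cdot\nabla\chi_R\|_{L^{6/5}}\lesssim R^{2/3}.
$$
So $T_G$ has spectrum within $O(R^{-1/3})$ of $\la$. For large $R$ this spectrum lies in $(0,1/2)$ and hence belongs to the NP operator.
\end{proof}

The next lemma shows that $r$ takes positive values arbitrarily near $0\in\Xc$. It also gives the injectivity in Theorem \ref{thm:iso}.

\begin{lemma}\label{lem:inj}
Let $\Om$ be a bounded Lipschitz domain with connected boundary, or a perturbed half-space. Suppose that in some cylinder $Z=\{|x'|<\delta,\ |x_3|<\delta\}$ it coincides with $\{x_3<h(x')\}$, where $h\in C_c^\infty(\{|x'|<\delta\})$, $0\le h<\delta$ and $h\not\equiv0$. Then $\Kc_{\p\Om}$ is injective.
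\end{lemma}

\begin{proof}
Let $T_\Om u=0$ with $u$ real, and write $u^*(x)=u(x',-x_3)$. Put $E_-=\{0<x_3<h\}\cap Z$ and $E_+=\{x_3>h\}\cap Z$. If $v\in\Hc$ has compact support in $Z$ and $v^*=\pm v$, then the equation $(T_\Om u,v)=0$ reads
\begin{equation}\label{refl}
\int_{E_-}\nabla(u\pm u^*)\cdot\nabla v=\int_{E_+}\nabla(u\mp u^*)\cdot\nabla v .
\end{equation}
First take even $v$ supported away from $\overline{E_-}$. We see that the function $u-u^*$, which is harmonic in $E_+$, has zero normal derivative on an open part of the plane $\{x_3=0\}$. Its trace vanishes there too. Since $E_+$ is connected, $u=u^*$ in $E_+$.

Next take an even $v$ equal to $u+u^*$ near $\overline{E_-}$, and then the odd function $v$ equal to $u-u^*$ in $Z$ and to $0$ elsewhere. In both cases the right-hand side of \eqref{refl} is zero. So $\nabla(u+u^*)=\nabla(u-u^*)=0$ in $E_-$. It follows that $u$ is constant in $\Om$, hence in $E_+$, and hence outside $\Om$. Thus $u=0$.
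\end{proof}

\subsection{The shape derivative on a perturbed half-space}

\begin{lemma}\label{lem:dens}
Let $w\ne0$ be a complex-valued eigenfunction on a perturbed half-space, with eigenvalue $0<|\la|<1/2$. Then $\Dc(w)$ does not vanish identically.
\end{lemma}

\begin{proof}
For $x_3>0$ and $|x|$ large, put $f=\ep_+w+\ep_-w^*$ and $g=w-w^*$. On the plane $\{x_3=0\}$ we have
$$
\p_3f=0,\qquad g=0,\qquad f=2\la w,\qquad \p_3g=\frac{2\la}{\ep_+\ep_-}\,j .
$$
So $f$ extends evenly and $g$ extends oddly to harmonic functions outside a ball, and both decay at infinity. By unique continuation they are not both zero. Expand them in terms $|x|^{-l-1}Y_l(x/|x|)$, with $Y_l$ a spherical harmonic of degree $l$, and let $l$ be the lowest degree present in either expansion.

In polar coordinates on the plane, the leading terms of $w$ and $b$ are $|x'|^{-l-1}\alpha(\theta)$ and $|x'|^{-l-2}\beta(\theta)$. Here $\alpha$ and $\beta$ are trigonometric polynomials of degree at most $l$. The frequencies of $\alpha$ have the parity of $l$, and those of $\beta$ have the opposite parity. They are not both zero, since a harmonic function is determined by its Cauchy data on the plane.

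If $\Dc(w)\equiv0$, then the coefficient of $|x'|^{-2l-4}$ gives
$$
(l+1)^2\alpha^2+(\alpha')^2=\beta^2 .
$$
In particular $\alpha\ne0$. Let $\alpha_me^{im\theta}$ be its non-zero term with the largest $m$. The largest frequency on the left is $2m$, because $((l+1)^2-m^2)\alpha_m^2\ne0$. So the largest frequency of $\beta$ is $m$ as well. This contradicts the parities.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

Let $s=|\mu|$. Let $\Uc$ be the component in Lemma \ref{lem:fin} or, for the second assertion, the ball $\{\|DX\|_\infty<\eta\}$, where we may assume $\eta<1$. The open sets
$$
\Uc_\pm=\{X\in\Uc:\ \pm(r(X)-s)>0\}
$$
are non-empty. This follows from Lemma \ref{lem:fin} in the first case, and from Lemma \ref{lem:inj} in the second case if $s$ is small. Let $\Sigma$ be the boundary of $\Uc_-$ in $\Uc$. Every connected subset of $\Uc$ meeting both $\Uc_-$ and $\Uc_+$ meets $\Sigma$. In particular $\Sigma\ne\emptyset$.

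On $\Sigma$ we have $r=s$, so $s$ or $-s$ is an eigenvalue. By \eqref{had} and Lemma \ref{lem:dens}, some deformation increases $r$ to first order. Thus every neighborhood of a point of $\Sigma$ meets both $\Uc_-$ and $\Uc_+$.

Choose $X_*\in\Sigma$ at which the sum $m$ of the multiplicities of $s$ and $-s$ is least. We show that $m=1$. Near $X_*$, represent the restrictions of $T$ and $-T$ to the spectral subspaces near $s$ and $-s$, respectively, in smoothly varying orthonormal bases. This gives a smooth symmetric $m\times m$ matrix function $Q$ with two diagonal blocks. By minimality, $Q=sI$ at all points of $\Sigma$ near $X_*$. At these points $dQ$ is given, up to the sign of the second block, by \eqref{had}. It is non-zero by Lemma \ref{lem:dens}.

We use the following form of the implicit function theorem. If $y$ consists of $d$ entries of $Q-sI$ with independent differentials at $X_*$, then a small neighborhood $\Nc$ of $X_*$ is homeomorphic to the product of a ball in $\ker dy$ and a ball in $\R^d$, with $y$ as the second projection. The incompleteness of $\Xc$ is harmless here, since only finitely many variables are solved for.

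Suppose that $dQ$ has rank at least $2$ at $X_*$, and take $d=2$. Then $\Nc\setminus\{y=0\}$ is connected and dense in $\Nc$. It meets both $\Uc_\pm$ and misses $\Sigma$, which is impossible. So $dQ$ has rank $1$ at $X_*$. The same argument applies to all points of $\Sigma$ near $X_*$.

Suppose next that one of the two eigenspaces at $X_*$ has dimension at least $2$. On it, the bilinear forms \eqref{had} are all multiples of a single form. This form has a non-zero complex isotropic vector $w$. Then $\Dc(w)\equiv0$, contrary to Lemma \ref{lem:dens}.

It remains to exclude that $s$ and $-s$ are both simple eigenvalues. Let $\la_+$ and $\la_-$ be their continuations, and take $d=1$ and $y=\la_+-s$. The set $\{s\}$ is free in $\R^3$ by Lemma \ref{lem:dens}. So Proposition \ref{prop:free} gives a point $X'\in\Nc$ at which $\la_+=s$ and $d\la_+,d\la_-$ are independent. By the rank condition, $X'\notin\Sigma$. The set $(\Nc\setminus\{y=0\})\cup\{X'\}$ is connected, meets both $\Uc_\pm$ and misses $\Sigma$. This is again impossible, and hence $m=1$.

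Thus $\psi=\id+X_*$ has the required property for either $\mu$ or $-\mu$. Conjugating $\psi$ by the reflection $x_3\mapsto-x_3$ replaces the domain by the mirror image of its exterior. This changes the sign of the spectrum and preserves $\|D\psi-I\|_\infty$. \qed

\section{Proof of Theorem \ref{thm:iso}}\label{sec:4}

\subsection{Grafting a perturbed half-space}

For a diffeomorphism $\psi$ we write $\psi_\rho(x)=\rho\psi(x/\rho)$.

\begin{lemma}\label{lem:graft}
Let $\Om$ be a bounded admissible domain such that $\sigma_s(\Om)=\{\la_1,\dots,\la_N\}$ is free in $O$, with control fields $X_1,\dots,X_N$. Suppose that $0\in O$, that these fields vanish near $0$, and that $\Om$ coincides with $\R^3_-$ near $0$. Let $G=\psi(\R^3_-)$ be a perturbed half-space with $\sigma_s(G)=\{\mu\}$, where $\mu\notin\sigma_s(\Om)$ is simple and has control field $X_0$. Put
$$
\Om_{\rho,t}=\Big(\id+\sum_{k=1}^Nt_kX_k\Big)\circ\big((\id+t_0X_0)\circ\psi\big)_\rho\,(\Om).
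$$
For small $\rho$ there is $t=t(\rho)\in\R^{N+1}$, tending to $0$ with $\rho$, such that
$$
\sigma_s(\Om_{\rho,t})=\sigma_s(\Om)\cup\{\mu\},
$$
and this set is free in $O$.
\end{lemma}

\begin{proof}
Choose $s'\in(0,s)$ with $\sigma_{s'}(\Om)=\sigma_s(\Om)$ and $\sigma_{s'}(G)=\{\mu\}$. Let $T_\rho=T_{\Om_{\rho,0}}$, and let $S_\rho U=\rho^{-1/2}U(\cdot/\rho)$. The operators $S_\rho$ are unitary on $\Hc$, and $S_\rho$ and $S_\rho^{-1}$ tend weakly to $0$. By dominated convergence,
\begin{equation}\label{strong}
T_\rho\to T_\Om\quad\text{and}\quad S_\rho^{-1}T_\rho S_\rho\to T_G\quad\text{strongly}.
\end{equation}
Let $u_1,\dots,u_N$ and $U_0$ be real normalized eigenfunctions of $\Om$ and $G$ for $\la_1,\dots,\la_N$ and $\la_0:=\mu$. By \eqref{strong}, the $u_k$ and $S_\rho U_0$ are approximate eigenfunctions of $T_\rho$. So $T_\rho$ has an eigenvalue tending to $\la_k$ for each $k=0,\dots,N$.

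Conversely, let $v_\rho$ be normalized eigenfunctions of $T_\rho$ with eigenvalues in $\sigma_{s'}(\Om_{\rho,0})$. Along a subsequence the eigenvalues converge to some $\la$, and $s'\le|\la|<1/2$ by (P2). We may also assume that $v_\rho\to u$ and $S_\rho^{-1}v_\rho\to U$ weakly. By \eqref{strong}, $T_\Om u=\la u$ and $T_GU=\la U$. The remainder
$$
r_\rho=v_\rho-u-S_\rho U
$$
satisfies $\|(\la-T_\rho)r_\rho\|\to0$, and both $r_\rho$ and $S_\rho^{-1}r_\rho$ tend weakly to $0$. If $\psi$ is supported in $B_R$, Lemma \ref{lem:loc} (i) applied to $S_\rho^{-1}r_\rho$ gives $\|\nabla r_\rho\|_{L^2(B_{\rho R})}\to0$. Since $\Om_{\rho,0}$ and $\Om$ differ only in $B_{\rho R}$, it follows that $\|(\la-T_\Om)r_\rho\|\to0$. As $\la-T_\Om$ is Fredholm, $\|r_\rho\|\to0$.

Thus $\la$ is one of $\la_0,\dots,\la_N$, and $v_\rho$ is asymptotic in norm to $\pm S_\rho U_0$ or $\pm u_k$ accordingly. Two orthogonal eigenfunctions cannot have the same limit up to sign. So for small $\rho$ the set $\sigma_{s'}(\Om_{\rho,0})$ consists of exactly $N+1$ simple eigenvalues, which tend to $\la_0,\dots,\la_N$.

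These eigenvalues are isolated uniformly in $\rho$, and the fields $\rho X_0(\cdot/\rho)$, $X_1,\dots,X_N$ have uniformly bounded gradients. By (P1), their continuations define a map $F_\rho(t)\in\R^{N+1}$ on a fixed ball around $t=0$, with uniformly bounded second derivatives. If this ball is small, no other eigenvalue enters $\sigma_s(\Om_{\rho,t})$.

The entries of $DF_\rho(0)$ are the volume integrals in \eqref{had}. By the norm convergence of the eigenfunctions, $DF_\rho(0)$ tends to a block diagonal matrix. Its blocks are the derivative of $\mu$ along $X_0$ and the Jacobian of $\la_1,\dots,\la_N$ along $X_1,\dots,X_N$, so it is invertible. The inverse function theorem now gives $t(\rho)\to0$ such that $F_\rho(t(\rho))=(\la_0,\dots,\la_N)$ and $DF_\rho(t(\rho))$ is invertible. The last property is freeness in $O$.
\end{proof}

The grafts bring additional eigenvalues with them. The following uniform version of Proposition \ref{prop:one} keeps these below the range being matched.

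\begin{lemma}\label{lem:levels}
Given $s_0\in(0,1/2)$, there are $s_0>s_1>s_2>\cdots$ tending to $0$ and $\eta_k\in(0,\infty]$ tending to $0$ with the following property. If $s_{k+1}\le|\mu|\le s_k$, there is a perturbed half-space $G=\psi(\R^3_-)$ such that $\sigma_{s_{k+1}}(G)=\{\mu\}$, this set is free in $\R^3$, and $\|D\psi-I\|_\infty<\eta_k$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:one} to a number $s\in(0,1/2)$. The eigenvalue $s$ has a control field by Lemma \ref{lem:dens}. Deforming along it, and reflecting if necessary, we find $\gamma>0$ such that every $\mu$ with $|\mu|\in(s-\gamma,s+\gamma)$ is a simple eigenvalue of a perturbed half-space whose other eigenvalues have modulus less than $s-\gamma$. A strict bound on $\|D\psi-I\|_\infty$ is preserved if $\gamma$ is small.

Choose $s_0=\tau_0>\tau_1>\cdots$ tending to $0$ so that, for $l\ge1$, Proposition \ref{prop:one} holds with $\eta=2^{-l}$ whenever $|\mu|\le\tau_l$. For $l=0$ use $\eta=\infty$. Cover $[\tau_{l+1},\tau_l]$ by the intervals $(s-\gamma,s+\gamma)$ obtained with this $\eta$, and divide it into finitely many closed intervals, each contained in a member of the cover. The division points, for all $l$, form the sequence $s_k$.
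\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}

After a smooth diffeomorphism supported in $O_i$, we may assume that $O_i$ contains a cylinder as in Lemma \ref{lem:inj} and, disjoint from it, a ball centered at a point $p_i\in\p\Om_i$ in which $\p\Om_i$ is flat. Let $O_i'$ be this ball with $p_i$ removed. All further diffeomorphisms are compactly supported in $O_i'$. So at every finite stage the boundary is still flat near $p_i$.

Choose $s_0<1/2$ larger than the moduli of all elements of $\Lambda_*$ and so that all the sets $\sigma_{s_0}(\Om_i)$ are empty. Let $s_k$ and $\eta_k$ be as in Lemma \ref{lem:levels}. We construct smooth domains $\Om_i^k$ and finite sets $\Lambda_0\subset\Lambda_1\subset\cdots$ such that for all $i$,
\begin{equation}\label{ind}
\sigma_{s_l}(\Om_i^k)=\Lambda_l\ \ (l\le k),\qquad \Lambda_k\text{ is free in }O_i',\qquad \{\la\in\Lambda_*:|\la|\ge s_k\}\subset\Lambda_k .
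\end{equation}
We start with $\Om_i^0=\Om_i$ and $\Lambda_0=\emptyset$.

Suppose that \eqref{ind} holds for $k$. By Proposition \ref{prop:free}, an arbitrarily small deformation of $\Om_i^k$ makes its set $\sigma_{s_{k+1}}$ free in $O_i'$ and leaves $\sigma_{s_k}$ unchanged. Let $\Lambda_{k+1}$ be the union of these $n$ sets and of $\{\la\in\Lambda_*:|\la|\ge s_{k+1}\}$.

Each element $\mu$ of $\Lambda_{k+1}$ which is missing from the $i$-th spectrum satisfies $s_{k+1}\le|\mu|<s_k$. We add it by Lemmas \ref{lem:levels} and \ref{lem:graft}, with $s=s_{k+1}$. The graft is placed in a small closed ball which is centered on the boundary near $p_i$, does not contain $p_i$, and is disjoint from the current control fields, from the supports of all earlier diffeomorphisms in $O_i'$, and from all earlier such balls. Each graft adds exactly one element to $\sigma_{s_{k+1}}$ and keeps this set free. After finitely many grafts, \eqref{ind} holds for $k+1$.

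We now pass to the limit for a fixed $i$. The construction gives a sequence of smooth diffeomorphisms $\Phi^{l+1}=\Psi^l\circ\Phi^l$ with $\Phi^1=\id$, where each $\Psi^l$ is of one of two kinds.
\begin{itemize}
\item[(a)] $\Psi^l$ comes from Proposition \ref{prop:free}, or it is the factor $\id+\sum t_kX_k$ in Lemma \ref{lem:graft}. Such a map can be taken as close to the identity as we wish. We require that $\|\Phi^{l+1}-\Phi^l\|_{C^l}\le2^{-l}$ and $\det D\Psi^l\ge1-2^{-l}$.
\item[(b)] $\Psi^l$ is a rescaled copy of $(\id+t_0X_0)\circ\psi$, supported in a ball on which $\Phi^l=\id$. Then $\Phi^{l+1}-\Phi^l=\Psi^l-\id$. These balls are disjoint, and we make them converge to $p_i$. At stage $k$ we have $\|D\Psi^l-I\|_\infty<\eta_k$ once $\rho$ is small.
\end{itemize}
The increments of kind (a) are summable in every $C^m$ norm. Those of kind (b) have disjoint supports and $C^1$ norms tending to $0$, and only finitely many of them are non-zero outside any given neighborhood of $p_i$. Hence $\Phi^l$ converges in $C^1$ to a map $\Phi_i$ which is smooth except at $p_i$.

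At any point, the product $\det D\Phi^l$ contains at most one factor of kind (b) different from $1$. Since $\eta_k\to0$, these factors have a common positive lower bound. So $\det D\Phi_i>0$ everywhere. Being the identity outside a ball, $\Phi_i$ is a proper local diffeomorphism of $\R^3$, and therefore a $C^1$ diffeomorphism.

By (P1), the operators $T_{\Om_i^k}$ converge in norm to $T_{\Phi_i(\Om_i)}$ after unitary identifications. It follows from \eqref{ind} that the spectrum of $T_{\Phi_i(\Om_i)}$ in $(-1/2,1/2)\setminus\{0\}$ is $\bigcup_k\Lambda_k$, and that it consists of simple eigenvalues which accumulate only at $0$. For the NP operator, $1/2$ is a simple eigenvalue and $-1/2$ is not an eigenvalue, because the boundary is connected. The cylinder has not been touched, so $0$ is not an eigenvalue by Lemma \ref{lem:inj}.

The $n$ NP operators are thus compact, self-adjoint and injective, and they have the same simple eigenvalues $\{1/2\}\cup\bigcup_k\Lambda_k$, which include $\Lambda_*$. Hence they are unitarily equivalent. \qed

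\end{document}
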